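# On the strong rigidity of Sasakian manifolds among links of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a compact Sasakian manifold of dimension at least five with strongly negative horizontal curvature. We prove that if the link of a normal isolated singularity is homotopy equivalent to $N$, then its CR structure can be deformed to that of $N$ or of its conjugate. Moreover, the singularity is obtained by contracting the Kähler orbifold of Reeb orbits of $N$ or of its conjugate. The link need not be Sasakian, $N$ need not be regular, and the homotopy equivalence need not be foliated. When the domain is Sasakian, a map of degree one suffices, and the curvature may also be adequately negative. Finally, we show that links cannot be replaced by arbitrary compact pseudo-Hermitian manifolds.

## Introduction

By the theorem of Eells and Sampson [ES], every map from a compact manifold into a compact manifold of non-positive curvature is homotopic to a harmonic map. Siu [Si] showed that, between compact Kähler manifolds, this harmonic map is holomorphic or antiholomorphic if its rank is large enough and the target has strongly negative curvature. In complex dimension at least two, the homotopy type of such a target therefore determines its complex structure up to conjugation.

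In odd dimensions one considers pseudo-Hermitian manifolds $(M,H,J,\theta)$, that is, strictly pseudoconvex CR manifolds with a chosen contact form. Such a manifold is *Sasakian* if the flow of its Reeb field $\xi$ preserves $J$, and *regular* if this flow is a free circle action. A map is *foliated* if it sends Reeb orbits into Reeb orbits. It is *$(H,\widetilde H)$-holomorphic* if the horizontal part of its differential commutes with the complex structures.

Dong [Do1, Corollary 8.13] used $(H,\widetilde H)$-harmonic maps to prove the following theorem, which is the closest predecessor of our results. Let $N$ be a compact regular Sasakian manifold of dimension at least five, with strongly or adequately negative horizontal curvature. Then every compact Sasakian manifold of the same foliated homotopy type is $(H,\widetilde H)$-biholomorphic to $N$ or to its conjugate. Related holomorphicity theorems for maps from Sasakian to Kähler manifolds are in [CDRY], [LS], [DLZ], and existence theorems for general pseudo-Hermitian domains are in [RY], [Do2].

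A compact Sasakian manifold bounds a neighbourhood of the vertex of a weighted homogeneous cone. Links of arbitrary normal isolated singularities form a much larger class of pseudo-Hermitian manifolds. For instance, every finitely presented group is the fundamental group of a link [KK]. For surface singularities, the link determines the resolution graph [Mu], [Ne]. In higher dimensions even a sphere can be the link of a singular point [Br].

Our main result, Theorem 7.1, extends strong rigidity to all links. Suppose that $N$ has strongly negative horizontal curvature, and that $h:M\to N$ is any homotopy equivalence from a link. Up to conjugation, the singularity then has an orbifold resolution whose exceptional divisor is the space of Reeb orbits of $N$. The CR structure of $M$ deforms to that of $N$, and $h$ is homotopic to a contactomorphism. For Sasakian $M$, Theorem 7.3 treats all maps of nonzero degree, under either of Dong's curvature conditions. It removes the regularity and foliation hypotheses from his theorem. One would most like Theorem 7.1 to hold for every compact pseudo-Hermitian $M$, but this is false (Theorem A1).

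Section 1 collects facts about the target and about harmonic maps. In Section 2 we construct an equivariant resolution and prove a degree formula. In Section 3, Siu's theorem yields a holomorphic map from the whole exceptional divisor. Section 4 shows that an analogue of A'Campo's zeta function [AC] is a homotopy invariant. In Section 5 we show that the nearby cycles of this map form a perverse sheaf, and that there are no vanishing cycles. The positivity argument used there is taken from Liu, Maxim and Wang [LMW]. Section 6 blows the resolution down, and Section 7 contains the rigidity theorems. The counterexample is in the Appendix.

## 1. Sasakian manifolds of non-positive horizontal curvature

Manifolds are connected and $n\ge2$. Let $(N^{2n+1},\widetilde H,\widetilde J,\widetilde\theta)$ be a compact Sasakian manifold with Reeb field $\widetilde\xi$. Its *conjugate* is $(N,\widetilde H,-\widetilde J,-\widetilde\theta)$.

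The horizontal curvature of $N$ is the curvature of the local Kähler quotients by the Reeb flow. It is *strongly negative* if the curvature operator $Q$ satisfies $\langle Q\zeta,\bar\zeta\rangle<0$ for every nonzero $\zeta=(V\wedge W)^{1,1}$ with $V,W\in\widetilde H\otimes\mathbb C$. This implies that the sectional and bisectional curvatures are negative. For *adequately negative* curvature see [Si] or [Do1, Definition 1.5]. We use that condition only through Lemma 1.2 and the non-positivity of the sectional curvature. Throughout, $N$ satisfies one of these two conditions.

The following fact is well known.

**Lemma 1.1.** *The Reeb flow of $N$ is periodic.*

*Proof.* Let $V$ belong to the Lie algebra of the torus which is the closure of the flow. It projects to a Killing field $V'$ on the local quotients, and
$$\tfrac12\Delta|V'|^2=|\nabla V'|^2-\mathrm{Ric}(V',V')\ge0 .$$
Hence $|V'|$ is constant on $N$. Since $i_Vd\widetilde\theta=-d(\widetilde\theta(V))$, the field $V'$ vanishes at a maximum point of $\widetilde\theta(V)$. So $V'=0$ and $V$ is a constant multiple of $\widetilde\xi$. ∎

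Thus $B=N/S^1$ is a compact Kähler orbifold. The manifold $N$ is the unit circle bundle of $\mathcal L^{-1}$, where $\mathcal L$ is a positive orbifold line bundle [BG]. Its Chern form $\omega$ is a multiple of the Kähler form.

By [BH, III.$\mathcal G$.2.15], $B=\widetilde B/\Gamma$, where $\widetilde B$ is a Cartan–Hadamard Kähler manifold on which $\Gamma$ acts properly and effectively. The induced $\Gamma$-cover $\widehat N$ of $N$ is a circle bundle over $\widetilde B$. Hence $\widehat N\cong\mathbb R^{2n}\times S^1$, and $\pi=\pi_1(N)$ is a central extension
$$1\to\langle z\rangle\to\pi\to\Gamma\to1,\qquad\langle z\rangle\cong\mathbb Z .$$
Every proper $\Gamma$-manifold maps equivariantly to $\widetilde B$, and any two such maps are joined by a geodesic homotopy.

Let $\ell(\gamma)$ be the translation length of $\gamma\in\Gamma$. It vanishes exactly when $\gamma$ has finite order. By [BH, II.6.8], if $\ell(\gamma)>0$, there is a homomorphism $\kappa_\gamma$ from the centralizer of $\gamma$ to $\mathbb R$ with
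$$\kappa_\gamma(\gamma)=\ell(\gamma),\qquad|\kappa_\gamma|\le\ell. \tag{1.1}$$

**Lemma 1.2** ([ES], [Si], [Ha]). *Let a subgroup of $\Gamma$ act properly and cocompactly, by holomorphic isometries, on a connected Kähler orbifold $S$.*

(i) *There is an equivariant harmonic map $u:S\to\widetilde B$. Every such map is pluriharmonic. If the curvature is strongly negative, then $(du(V)\wedge du(W))^{1,1}=0$ for $V,W\in T^{1,0}S$.*

(ii) *If $u$ has real rank $2n$ somewhere, it is holomorphic or antiholomorphic. If it is holomorphic on a nonempty open set, it is holomorphic everywhere.*

(iii) *Two equivariant harmonic maps are at constant distance. If the curvature is negative, they coincide unless both have real rank at most one.*

These results are usually stated for compact manifolds. The heat flow, the maximum principle and the integrations by parts take place on the compact quotient orbifolds, so the proofs are unchanged.

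**Lemma 1.3.** *Let $S$ be a manifold with a free proper $\Gamma$-action and a commuting circle action. Let $g:S\to\widehat N$ be $\Gamma$-equivariant, of degree $a$ on the circle orbits. Let $u:S\to\widetilde B$ be smooth, $\Gamma$-equivariant and circle invariant. Then $g$ is equivariantly homotopic to a smooth lift $f$ of $u$ with $f(e^{is}x)=e^{ias}f(x)$.*

*Proof.* By homotopy lifting we may assume that $g$ is a smooth lift of $u$. Write $g(e^{is}x)=e^{i(as+w(s,x))}g(x)$, where $w$ is real, periodic in $s$, and $w(0,x)=0$. Then $w(s+s',x)=w(s,x)+w(s',e^{is}x)$. So the mean $\bar w(x)$ of $w(\cdot,x)$ satisfies $\bar w(x)=w(s,x)+\bar w(e^{is}x)$. Take $f=e^{i\bar w}g$. ∎

## 2. Equivariant resolutions and a degree formula

In Sections 2–6, the horizontal curvature of $N$ is strongly negative. We fix a normal isolated singularity $(X,0)\subset\mathbb C^m$, with $X$ a small Stein representative. Its *link* $M$ is the intersection of $X$ with a small sphere, with the induced CR structure. We fix a homotopy equivalence $h:M\to N$, so that $\dim X=n+1$. It induces a surjection $\rho:\pi_1(X\setminus0)\to\Gamma$.

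Take a projective resolution of $X$ whose exceptional divisor $\bigcup F_j$ has simple normal crossings. Choose $A'=\sum A_j'F_j$, with all $A'_j>0$, such that $-A'$ is ample over $X$. Let $\mu_j$ be a meridian of $F_j$. The next proof adapts a familiar argument for graph manifolds (cf. [Le]).

**Lemma 2.1.** *Every $\rho(\mu_j)$ has finite order.*

*Proof.* Put $\ell_j=\ell(\rho(\mu_j))$ and $c=\max\ell_j/A'_j$, and suppose that $c>0$. Let the maximum be attained at $i$. Take a general complete intersection curve $C\subset F_i$, and remove small discs around its intersections with the other components.

The normal circle bundle of $F_i$ over the remaining surface lies in $X\setminus0$, and $\mu_i$ is central in its fundamental group. In its first homology, $(F_i\cdot C)\mu_i$ is, up to sign, the sum of the boundary meridians. Applying (1.1) gives
$$|F_i\cdot C|\,\ell_i\le\sum_{j\ne i}(F_j\cdot C)\ell_j .$$
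Hence $(\sum\ell_jF_j)\cdot C\ge0$. The divisor $cA'-\sum\ell_jF_j$ is effective and does not contain $F_i$, so it also has non-negative degree on $C$. Adding gives $cA'\cdot C\ge0$, a contradiction. ∎

The local fundamental groups along $\bigcup F_j$ are abelian and generated by meridians, so their images in $\Gamma$ are finite. Hence the $\Gamma$-cover of $X\setminus0$ extends to a normal branched cover of the resolution. Apply canonical desingularization [BM], and then blow up the strata of the exceptional divisor in order of increasing dimension. We obtain a complex manifold $Y$ with a proper $\Gamma$-action and an invariant simple normal crossing divisor $E=\bigcup E_i$ with the following properties.

- $Y\setminus E$ is the $\Gamma$-cover of $X\setminus0$, and $Y/\Gamma\to X$ is a projective modification with exceptional set $E/\Gamma$.
- For some invariant divisor $A=\sum A_iE_i$ with all $A_i>0$, the bundle $\mathcal O(-A)$ has an invariant metric of positive curvature near $E$.
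- Distinct components in the same $\Gamma$-orbit are disjoint.

The stabilizer $\Gamma_i$ of $E_i$ acts cocompactly on $E_i$. We write $E_i^\circ$ for the set of points of $E_i$ on no other component.

Let $\tau:P\to E$ be the boundary of the real oriented blow-up of $Y$ along the components of $E$. It is an oriented topological manifold of dimension $2n+1$. The fibre over a point lying on $k$ components is a $k$-torus. The spaces $P$, $Y\setminus E$ and $\widehat N$ are $\Gamma$-homotopy equivalent.

Let $a_i\in H_1(Y\setminus E)=H_1(\widehat N)=\mathbb Z$ be the class of a meridian of $E_i$, and put
$$D=\sum a_iE_i .$$
Fix an equivariant map $\Phi:Y\to\widetilde B$. Integrals over quotients are taken in the orbifold sense.

**Lemma 2.2.** *We have $c_1(\mathcal O(D))=0$ in $H^2(Y,\mathbb Z)$ and $[D]=-\Phi^*[\omega]$ in $H^2(Y/\Gamma,\mathbb R)$. Moreover,*
$$\deg(h)\int_B\omega^n=\sum_{i\bmod\Gamma}a_i\int_{E_i/\Gamma_i}\Phi^*\omega^n. \tag{2.1}$$

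*Proof.* Let $W\subset Y$ be the preimage of the closed cone bounded by $M$. After a homotopy, the lift $\partial W\to\widehat N$ of $h$ covers $\Phi$. It is then a unit section of $\Phi^*\mathcal L^{-1}$. Extend it equivariantly to a map from $(W,\partial W)$ to the unit disc bundle of $\mathcal L^{-1}$ and its boundary.

Since $W$ retracts properly onto $E$, the pull-back of the Thom class is Poincaré dual to a combination of the $E_i$. The coefficient of $E_i$ is the winding number on a meridian, which is $a_i$. Forgetting the boundary gives the first two assertions, because $\widetilde B$ is contractible. Multiplying the Thom class by $\omega^n$ and evaluating on the quotient orbifolds gives (2.1). ∎

## 3. A holomorphic map on the exceptional divisor

By (2.1), an equivariant harmonic map from some $E_i$ has rank $2n$ somewhere. By Lemma 1.2 it is holomorphic or antiholomorphic. Replacing $N$ by its conjugate if necessary, we assume that it is holomorphic.

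Let $I$ be the set of all $i$ for which there is a nonconstant $\Gamma_i$-equivariant holomorphic map $\varphi_i:E_i\to\widetilde B$. These maps are unique by Lemma 1.2(iii). They are proper by cocompactness. Since $\widetilde B$ is Stein, the $E_i$ with $i\in I$ are noncompact.

**Lemma 3.1.** *Let $i\in I$, and let $S$ be a noncompact connected component of $E_i\cap E_j$. Then $j\in I$, and $\varphi_i=\varphi_j$ on $S$.*

*Proof.* Let $u:E_j\to\widetilde B$ be equivariant and harmonic. It is pluriharmonic, so $u|_S$ is harmonic. The map $\varphi_i|_S$ is proper, hence nonconstant. Thus $u|_S=\varphi_i|_S$ by Lemma 1.2(iii). It remains to show that $u$ is holomorphic.

On $T^{1,0}E_j$ write $du=u'+u''$, with values in $T^{1,0}\widetilde B\oplus T^{0,1}\widetilde B$. Lemma 1.2(i) says that
$$u'(V)\otimes u''(W)=u'(W)\otimes u''(V).$$
So $du|_{T^{1,0}}$ has rank one wherever $u'$ and $u''$ are both nonzero.

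Suppose that $u$ is not holomorphic. Then $u''\neq0$ on a dense set. Choose $x\in S$ with $d(\varphi_i|_S)_x\ne0$. Near $x$ we have $u'\ne0$, so $du|_{T^{1,0}}$ has constant rank one there. Its kernel is involutive, and it is a holomorphic subbundle because $u$ is pluriharmonic.

Hence $u=v\circ w$ near $x$, where $w$ is a holomorphic submersion to a disc. The restriction $w|_S$ is a submersion at $x$ and $u|_S$ is holomorphic, so $v$ is holomorphic. Thus $u$ is holomorphic near $x$, and therefore everywhere, a contradiction. ∎

**Proposition 3.2.** *There is an equivariant holomorphic map $\varphi:E\to\widetilde B$. All $a_i$ are positive. Exactly one component $E_0$ maps onto $\widetilde B$. It does so bimeromorphically, and $a_0=1$.*

*Proof.* Let $G\subset E\times\widetilde B$ be the union of the graphs of the $\varphi_i$, $i\in I$. The projections $p_1:G\to E$ and $p_2:G\to\widetilde B$ are proper. Let $Z\subset E$ be the union of the $E_j$ with $j\notin I$ and of all compact connected components of the sets $E_i\cap E_j$, $i\ne j$. Put $R=p_1^{-1}(Z)$.

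By Lemma 3.1, $p_1$ is bijective over $E\setminus Z$. The same lemma shows that, for $i\in I$, the set $E_i\cap Z$ is a locally finite union of compact analytic sets. So $p_2$ is locally constant on $R$. Since $p_2$ is proper, the connected components of $R$ are compact.

The sequence $0\to\mathbb Q_E\to p_{1*}\mathbb Q_G\oplus\mathbb Q_Z\to p_{1*}\mathbb Q_R\to0$ is exact. It gives an exact sequence
$$H^0_c(G)\oplus H^0_c(Z)\to H^0_c(R)\to H^1_c(E).$$
Here $H^0_c(G)=0$, because each graph is connected and noncompact. Since $\tau$ is proper with connected fibres, $H^1_c(E)$ injects into
$$H^1_c(P)=H^1_c(\mathbb R^{2n}\times S^1)=0 .$$
So the characteristic function of each component of $R$ is pulled back from a locally constant function on $Z$. Consequently the preimage of a connected component of $Z$ is connected. It is nonempty because $E$ is connected.

Define $\varphi=\varphi_i$ on $E_i$ for $i\in I$. On each component of $Z$, let $\varphi$ be the constant value of $p_2$ on its preimage. These definitions agree. The map $\varphi$ is equivariant, and it is holomorphic on each component of $E$, hence on $E$.

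By Lemma 2.2, $-D$ is numerically equivalent to $\varphi^*\mathcal L$ on $E/\Gamma$, so it is nef over $X$. The negativity lemma [KM, Lemma 3.39] says that such an exceptional divisor is either zero or effective with support the whole fibre. By (2.1), $D\neq0$, so all $a_i>0$. Finally, (2.1) reads $\deg h=\sum_ia_i\deg(\varphi|_{E_i})$, where the sum is over all components. Since $\deg h=\pm1$, the remaining assertions follow. ∎

## 4. An Euler characteristic identity

For an invariant constructible function $f$ on a proper cocompact $\Gamma$-space, put
$$\int f\,d\chi=\sum_e\frac{(-1)^{\dim e}f(e)}{|\Gamma_e|}.$$
Here $e$ runs over the orbits of open cells of an adapted equivariant triangulation, and $\Gamma_e$ is the stabilizer. We write $\chi^{\rm orb}$ for the integral of a characteristic function. On $\widetilde B$ define the invariant constructible function
$$\nu(b)=\sum_ia_i\,\chi\big(E_i^\circ\cap\varphi^{-1}(b)\big).$$
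By Proposition 3.2, $\nu=1$ at a general point.

**Proposition 4.1.** $\displaystyle\int(\nu-1)\,d\chi=0$.

*Proof.* We use a twisted form of the computation of $L^2$-torsion for circle actions [Lu, Chapter 3].

Let $\beta\in S^1$ not be a root of unity. Define a positive trace on $\mathbb C[\pi]$ by $\mathrm{tr}(z^k)=\beta^k$, and $\mathrm{tr}(g)=0$ for $g\notin\langle z\rangle$. Let $\mathcal A_\beta$ be the associated finite von Neumann algebra, in which $z=\beta$. Let $\Delta_\beta$ be its Fuglede–Kadison determinant.

Consider finite complexes $S$ with a map to $N$ whose cellular chain complex over $\mathcal A_\beta$ is contractible for all such $\beta$. Let $t_S(\beta)$ be $\log\Delta_\beta$ of the Reidemeister torsion. It satisfies the usual sum formula.

A homotopy equivalence over $N$ preserves contractibility. It changes $t_S$ by $\pm\log\Delta_\beta(U)$, where $U\in GL_k(\mathbb Z[\pi])$ represents its Whitehead torsion. The norms of $U$ and $U^{-1}$ over $\mathcal A_\beta$ are bounded independently of $\beta$. Hence $t_S$ is a homotopy invariant modulo bounded functions of $\beta$. We denote equality modulo bounded functions by $\sim$.

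Let $S$ be a circle with class $g\in\pi$. Suppose that the image of $g$ in $\Gamma$ has order $r$, and that $g^r=z^a$ with $a>0$. Then $1-g$ is invertible in $\mathcal A_\beta$. The traces of the powers of $g$ show that its spectral measure is equidistributed on the $r$-th roots of $\beta^a$. With a fixed sign convention,
$$t_S=\log\Delta_\beta(1-g)=\tfrac1r\log|1-\beta^a| .$$

Now let $\widehat S$ be a manifold with corners with a free circle action, whose orbits have class $z^a$. Let a subgroup of $\Gamma$ act on it freely and cocompactly, commuting with the circle, and let $S$ be the quotient. Summing over an equivariant cell decomposition gives
$$t_S\sim\chi^{\rm orb}(\widehat S/S^1)\log|1-\beta^a|. \tag{4.1}$$
In particular, $t_N\sim\chi^{\rm orb}(B)\log|1-\beta|$.

The space $P/\Gamma$ is the union of the closed sets $\tau^{-1}(E_i)/\Gamma_i$. Rotation of the normal direction of $E_i$ defines a free circle action on $\tau^{-1}(E_i)$ with orbit class $z^{a_i}$. Its orbit space is equivariantly homotopy equivalent to $E_i^\circ$. This action preserves the intersections with the other sets $\tau^{-1}(E_j)$. For an intersection of at least two of these sets, the orbit space is a bundle of positive-dimensional tori, so its $\chi^{\rm orb}$ vanishes. Inclusion–exclusion and (4.1) give
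$$\sum_{i\bmod\Gamma}\chi^{\rm orb}(E_i^\circ)\log|1-\beta^{a_i}|\sim t_{P/\Gamma}\sim\chi^{\rm orb}(B)\log|1-\beta| .$$

The functions $\log|1-\beta^a|$, $a\ge1$, are linearly independent modulo bounded functions. Indeed, in a relation, let $\beta$ approach a primitive $a$-th root of unity for the largest $a$ that occurs. We may therefore compare coefficients, multiply by $a$, and sum:
$$\sum_{i\bmod\Gamma}a_i\chi^{\rm orb}(E_i^\circ)=\chi^{\rm orb}(B).$$
The left side equals $\int\nu\,d\chi$, by Fubini's formula for Euler integrals. ∎

## 5. Vanishing cycles

The map $\varphi$ need not extend holomorphically to $Y$. The following lemma serves as a substitute.

**Lemma 5.1.** *Let $T$ be a compact subset of a coordinate ball in $\widetilde B$. Suppose that $T$ is the zero set of a smooth plurisubharmonic function $\varrho\ge0$ defined near $T$. Then $K=\varphi^{-1}(T)$ has a basis of neighbourhoods $\Omega$ in $Y$ such that $\Omega\setminus E$ is Stein.*

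*Proof.* Near $K$, choose local holomorphic extensions $\varphi_\alpha$ of $\varphi$ and a partition of unity $\chi_\alpha$. Put $r_0=\sum\chi_\alpha\varrho(\varphi_\alpha)\ge0$. Let $e$ be a local reduced equation of $E$. The differences $\varphi_\alpha-\varphi_{\alpha'}$ are divisible by $e$. So locally $r_0=\varrho(\varphi_\alpha)+\mathrm{Re}(eg)$ with $g$ smooth.

Let $s_E$ and $s_A$ be the canonical sections of $\mathcal O(E)$ and $\mathcal O(A)$. Use any smooth metric on the first bundle and the negatively curved metric on the second. For unit vectors $v$ at points off $E$ near $K$, the Levi forms satisfy
$$\mathrm{Lev}(r_0)(v)\ge-C\big(|e|+|\partial e(v)|\big),$$
$$\mathrm{Lev}(|s_E|)(v)\ge c\,\frac{|\partial e(v)|^2}{|e|}-C|e|,\qquad \mathrm{Lev}(|s_A|^{2\varepsilon})(v)\ge c\,\varepsilon|s_A|^{2\varepsilon}.$$
The sum of the first two is at least $-C'|e|$. If $2\varepsilon A_i<1$ for all $i$, then $|e|=o(|s_A|^{2\varepsilon})$ near $E$. Hence
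$$r=r_0+|s_E|+|s_A|^{2\varepsilon}$$
is plurisubharmonic off $E$ near $K$. It is continuous and vanishes exactly on $K$. The sets $\Omega=\{r<\eta\}$ form a basis of neighbourhoods of $K$.

Choose a rational $\delta>0$ such that $D'=D-\delta A$ has positive coefficients. On $E/\Gamma$, the class $D'+\varphi^*\mathcal L\equiv-\delta A$ is ample. Since $\mathcal L$ is trivial on the coordinate ball, the $\mathbb Q$-line bundle $\mathcal O(D')|_E$ has a positively curved metric near $K$. It extends to a positively curved metric on a neighbourhood of $K$ in $Y$ (cf. [De]). For small $\eta$, the function $-\log|s_{D'}|^2+(\eta-r)^{-1}$ is a strictly plurisubharmonic exhaustion of $\Omega\setminus E$. ∎

Let $\mathbb V$ be the local system on $Y\setminus E$ with fibre $\Lambda=\mathbb C[\sigma^{\pm1}]$, on which a loop of class $a\in H_1(Y\setminus E)=\mathbb Z$ acts by $\sigma^a$. It extends to the real blow-up. Put
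$$\mathcal F=R(\varphi\circ\tau)_*\mathbb V[n+1].$$

On a $k$-dimensional fibre of $\tau$, the cohomology of $\mathbb V$ is
$$H^{*-1}((S^1)^{k-1})\otimes\Lambda/(\sigma^d-1),$$
where $d>0$ is the greatest common divisor of the relevant $a_i$. Thus $R\tau_*\mathbb V$ is constructible with finite-dimensional stalks. So is $\mathcal F$, since $\varphi$ is proper and holomorphic. Only the fibres with $k=1$ contribute to Euler characteristics, and we obtain
$$\chi(\mathcal F_b)=(-1)^n\nu(b). \tag{5.1}$$

**Lemma 5.2.** *$\mathcal F$ is a perverse sheaf on $\widetilde B$.*

*Proof.* We first show that $\mathcal F$ is Verdier self-dual, following Milnor's duality for infinite cyclic covers [Mi1]. The dual local system $\mathbb V^*$ has fibre $\mathbb C[[\sigma,\sigma^{-1}]]$, and there is an exact sequence
$$0\to\Lambda\to\mathbb C((\sigma))\oplus\mathbb C((\sigma^{-1}))\to\mathbb C[[\sigma,\sigma^{-1}]]\to0 .$$
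Each $\sigma^{a_i}-1$ is invertible on the middle term, so $R\tau_*$ annihilates the corresponding local system. Hence $R\tau_*\mathbb V^*\cong R\tau_*\mathbb V[1]$. Since $P$ is an oriented manifold of dimension $2n+1$ and $\varphi\circ\tau$ is proper, the dual of $\mathcal F$ is $R(\varphi\circ\tau)_*\mathbb V^*[n]\cong\mathcal F$.

It now suffices to check the support condition. Take a stratum of dimension $s$ of a Whitney stratification adapted to $\mathcal F$. Choose local coordinates in which it is $\{w_{s+1}=\dots=w_n=0\}$. For small $c>0$, the function
$$\varrho=\sum_{j\le s}(|w_j|^2-c)^2+\sum_{j>s}|w_j|^2$$
is plurisubharmonic near its zero set $T$, which is an $s$-torus in the stratum. A Stein manifold of dimension $n+1$ has the homotopy type of a complex of dimension at most $n+1$. So Lemma 5.1 gives
$$H^j(T,\mathcal F)=\varinjlim_\Omega H^{j+n+1}(\Omega\setminus E,\mathbb V)=0\qquad(j>0).$$
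The cohomology sheaves of $\mathcal F$ are constant on $T$. If $k$ is the highest degree in which they are nonzero there, then $H^{k+s}(T,\mathcal F)\ne0$. Therefore $k\le-s$, as required. ∎

**Proposition 5.3.** *$\nu\equiv1$.*

*Proof.* We argue as in [LMW, Section 3]. The characteristic cycle of a perverse sheaf is effective [Di, Corollary 5.2.24]. That of $\mathcal F$ contains the zero section with multiplicity one. By (5.1), the characteristic cycle $\mathcal C$ of the function $(-1)^n(\nu-1)$ is therefore effective. It is $\Gamma$-invariant, so it defines a conic $n$-cycle in $T^*B$.

Kashiwara's index formula, proved for orbifolds in [MT], says that the intersection number of $\mathcal C$ with the zero section is $(-1)^n\int(\nu-1)\,d\chi$. This is zero by Proposition 4.1.

By [KV], the orbifold $B$ has a finite flat cover by a projective manifold. The pull-back of $T^*B$ to this cover is ample, because the bisectional curvature of $B$ is negative. By [FL, Theorem II], a nonzero effective conic $n$-cycle in an ample bundle of rank $n$ has positive intersection number with the zero section. Hence $\mathcal C=0$. A constructible function is determined by its characteristic cycle, so $\nu\equiv1$. ∎

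## 6. Blowing down the resolution

We regard $D$ as a possibly non-reduced subspace of $Y$. Direct images under $\varphi$ are taken for the underlying continuous map.

**Lemma 6.1.** *Restriction to $E_0$ gives $\varphi_*\mathcal O_D\cong\mathcal O_{\widetilde B}$, and $R^1\varphi_*\mathcal O_D=0$.*

*Proof.* We work over a relatively compact ball $U\subset\widetilde B$, so only finitely many components occur. Perturb their coefficients $A_i$ to general rational numbers, keeping $-A$ ample over $U$. For small $\delta>0$ and $0\le s\le1$ put
$$\Theta_s=sD-\delta A .$$
By Lemma 2.2, $D$ has degree zero on compact curves, so each $\Theta_s$ is $\varphi$-ample. As $s$ increases, the round-up $\lceil\Theta_s\rceil$ runs through a chain
$$0=D_0<D_1<\dots<D_l=D,\qquad D_k=D_{k-1}+E_{i_k}.$$
At the value of $s$ where the $k$-th jump occurs, $D_{k-1}-\Theta_s$ has coefficients in $[0,1)$, and its coefficient along $E_{i_k}$ is zero.

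*Step 1.* We have $i_1=0$. Otherwise a general fibre of $\varphi|_{E_{i_1}}$ contains a curve $C$ lying in no other component. At the first jump, $-\Theta_s$ is effective and does not contain $E_{i_1}$. So $\Theta_s\cdot C\le0$, contradicting ampleness. Since $a_0=1$, it follows that $i_k\ne0$ for $k\ge2$.

*Step 2.* Put $\mathcal M_k=\varphi_*\mathcal O_{E_{i_k}}(K_{E_{i_k}}+D_{k-1})$. The line bundle $D_{k-1}|_{E_{i_k}}$ is the sum of a $\varphi$-ample class and a normal crossing divisor with coefficients in $[0,1)$. By relative Kawamata–Viehweg vanishing [Na], its adjoint bundle has no higher direct images. Relative duality [RRV] then gives
$$R^j\varphi_*\mathcal O_{E_{i_k}}(-D_{k-1})\cong\mathcal Ext^j(\mathcal M_k,K_{\widetilde B}). \tag{6.1}$$

*Step 3.* We claim that for $k\ge2$ the support of $\mathcal M_k$ has codimension at least two. This is clear unless $\Sigma=\varphi(E_{i_k})$ is a hypersurface. In that case let $b$ be a general point of $\Sigma\cap U$. In this step, $i$ and $j$ run over the components with image $\Sigma$.

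Besides these components, only $E_0$ meets $\varphi^{-1}(b)$. The sets $C_i=E_i\cap\varphi^{-1}(b)$ are smooth curves, possibly disconnected, and they meet each other transversally. Put $q_{ij}=E_j\cdot C_i$ and $q_{i0}=E_0\cdot C_i$. Then
$$q_{ij}=q_{ji},\qquad\sum_ja_jq_{ij}=-q_{i0}, \tag{6.2}$$
where the second equation expresses $D\cdot C_i=0$.

Since $E_0\to\widetilde B$ is an isomorphism near $b$, the set $E_0\cap\varphi^{-1}(b)$ is one point. As $b$ is general, this point lies on at most one $C_i$, and then $q_{i0}=1$. It does lie on some $C_i$: otherwise the argument of Step 1 applies at the first jump involving these components. Hence $\sum q_{i0}=1$. Put $a_*=\sum a_iq_{i0}$.

Let $r$ be the sum of the ranks at $b$ of those $\mathcal M_k$ for which $\varphi(E_{i_k})=\Sigma$. By Step 2 and Riemann–Roch, each of these ranks equals $D_{k-1}\cdot C_{i_k}-\frac12\chi(C_{i_k})$. The index $i$ occurs $a_i$ times in the chain, and $E_0$ comes first. Using (6.2), we get
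$$r=a_*+\tfrac12\Big(\sum_{i,j}a_ia_jq_{ij}-\sum_ia_iq_{ii}\Big)-\tfrac12\sum_ia_i\chi(C_i)
=\tfrac12\Big(a_*-\sum_ia_i\big(q_{ii}+\chi(C_i)\big)\Big).$$
On the other hand, again by (6.2),
$$\nu(b)=\sum_ia_i\Big(\chi(C_i)-q_{i0}-\sum_{j\ne i}q_{ij}\Big)=1-a_*+\sum_ia_i\big(q_{ii}+\chi(C_i)\big)=1-2r .$$
Proposition 5.3 gives $r=0$, which proves the claim.

*Step 4.* By Step 3, the sheaves (6.1) vanish for $j=0,1$ and $k\ge2$. The exact sequences
$$0\to\mathcal O_{E_{i_k}}(-D_{k-1})\to\mathcal O_{D_k}\to\mathcal O_{D_{k-1}}\to0$$
reduce the lemma to the case of $D_1=E_0$. There it holds because $E_0\to\widetilde B$ is a proper bimeromorphic map of manifolds. ∎

**Proposition 6.2.** *There is an equivariant proper holomorphic map $\psi:Y\to Y_0$ onto a complex manifold which is an isomorphism off $E$. The image of $E$ is a smooth divisor isomorphic to $\widetilde B$, and $\psi|_E=\varphi$. The conormal bundle $\mathcal L'$ of this divisor satisfies $c_1(\mathcal L')=[\omega]$ in $H^2(B,\mathbb R)$.*

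*Proof.* By Lemmas 2.2 and 6.1 and the exponential sequence, $\mathcal O_D(-D)$ is trivial near each fibre of $\varphi$. So $\mathcal L'=\varphi_*\mathcal O_D(-D)$ is an equivariant line bundle, and for all $k$
$$\varphi_*\mathcal O_D(-kD)=\mathcal L'^k,\qquad R^1\varphi_*\mathcal O_D(-kD)=0. \tag{6.3}$$
Pulling back to $E_0/\Gamma$ and using Lemma 2.2, we find $c_1(\mathcal L')=[\omega]$. In particular $\mathcal L'$ is ample on $B$.

Let $\mathcal I_k$ be the sheaf of invariant sections of $\mathcal O(-kD)$ on $Y/\Gamma$. By (6.3) and Serre vanishing on $B$, we have $H^1(\mathcal I_k/\mathcal I_{k+1})=0$ for all large $k$. The divisor $D$ has support $E$, so the theorem on formal functions shows that the first direct image of $\mathcal I_k$ on $X$ vanishes for large $k$. Hence, for large $k$, all invariant sections of $\mathcal L'^k$ lift to invariant sections of $\mathcal O(-kD)$ near $E$.

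Fix such a $k$, divisible enough that these sections embed the underlying variety of $B$ in a projective space $\mathbb P$. After shrinking $X$ we obtain a holomorphic map $Y\to X\times\mathbb P$. The connected components of its fibres are the points of $Y\setminus E$ and the sets $\varphi^{-1}(b)$. These are compact, so the map has a Stein factorization [Ca]. This is a proper equivariant map $\psi:Y\to Y_0$ with $\psi_*\mathcal O_Y=\mathcal O_{Y_0}$, and it is an isomorphism off $E$.

Fix $b\in\widetilde B$. One of the lifted sections is a function $s$ on $Y_0$ whose divisor on $Y$ is $kD$ near $\varphi^{-1}(b)$. For $\mathcal G=\mathcal O(-jD)$, the quotient $\mathcal G/s\mathcal G$ is filtered by sheaves of the form (6.3). So multiplication by $s$ is surjective on $(R^1\psi_*\mathcal G)_b$. By Nakayama's lemma, this stalk is zero.

Taking $j=2$, we lift a generator of $\mathcal L'_b$ to a function $t$ with divisor $D$ near $\varphi^{-1}(b)$. Taking $j=1$, we get
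$$\mathcal O_{Y_0,b}/(t)\cong(\varphi_*\mathcal O_D)_b=\mathcal O_{\widetilde B,b}.$$
This ring is regular of dimension $n$. So $Y_0$ is smooth at $b$, and $t$ defines the smooth divisor $\widetilde B$. ∎

## 7. Siu type strong rigidity results

**Theorem 7.1.** *Let $N$ be a compact Sasakian manifold of dimension $2n+1\ge5$ with strongly negative horizontal curvature, and let $B$ be its orbifold of Reeb orbits. Let $M$ be the link of a normal isolated singularity $(X,0)$, and let $h:M\to N$ be a homotopy equivalence. After replacing $N$ by its conjugate if necessary, the following hold.*

(i) *There is a modification $X'\to X$, isomorphic outside $0$, such that $X'$ is a complex orbifold and the exceptional set is a smooth orbifold divisor isomorphic to $B$. If $N$ is regular, $X'$ is a manifold.*

(ii) *The unit normal bundle $N'$ of this divisor is a Sasakian manifold diffeomorphic to $M$. Under this identification, $h$ is homotopic to a foliated $(H,\widetilde H)$-biholomorphism $N'\to N$.*

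(iii) *$h$ is homotopic to a diffeomorphism under which the CR structures of $M$ and $N$ are joined by a smooth path of strictly pseudoconvex CR structures. In particular, $h$ is homotopic to a contactomorphism.*

*Proof.* Take $X'=Y_0/\Gamma$. If $N$ is regular, then $\Gamma$ acts freely on $\widetilde B$, and hence on $Y_0$. This proves (i).

The group $\Gamma$ acts freely off $\widetilde B$. Linearizing the finite stabilizers shows that it acts freely on the nonzero normal vectors. So $N'$ is a manifold. It is Sasakian for any metric of positive curvature on $\mathcal L'$.

Choose an invariant real analytic metric on $\mathcal O(\widetilde B)$ which has negative curvature near $\widetilde B$. Let $r_1$ be the squared norm of the canonical section. Let $r_0$ be the pull-back of the squared Euclidean norm on $X\subset\mathbb C^m$. Both functions are real analytic and vanish exactly on $\widetilde B$. Near $\widetilde B$, both are strictly plurisubharmonic off $\widetilde B$.

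Close to $\widetilde B$, no function $r_s=(1-s)r_0+sr_1$ with $0\le s\le1$ has a critical point off $\widetilde B$. Otherwise the curve selection lemma would give an analytic arc issuing from $\widetilde B$ along which a convex combination of the derivatives of $r_0$ and $r_1$ vanishes. But both derivatives are positive (cf. [Mi2, §3]). Hence, for small $\eta$, the hypersurfaces $\{r_s=\eta\}/\Gamma$ deform the link to $\{r_1=\eta\}/\Gamma$ through strictly pseudoconvex CR manifolds.

Now take an equivariant tubular neighbourhood of $\widetilde B$ whose normal derivative is the identity, and rescale its fibres by $\eta^{-1/2}$. In holomorphic coordinates $(x,t)$ with $\widetilde B=\{t=0\}$, the tubular map has the form $(x+O(|v|),\,v+O(|v|^2))$. After rescaling it tends smoothly to the identity as $\eta\to0$. Therefore the CR manifolds $\{r_1=\eta\}/\Gamma$ converge smoothly to $N'$, and $M$ deforms to $N'$.

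Apply Lemma 1.3 to the lift of $h:N'\to N$, with $u$ the projection to $\widetilde B$. Since $a_0=1$, we obtain a circle equivariant diffeomorphism $f:N'\to N$ covering the identity of $B$. This proves (ii).

The normalized contact forms of $N'$ and $N$ become two connection forms on the same circle bundle. Both have positive $(1,1)$-forms on $B$ as their differentials. So their convex combinations define a path of Sasakian structures. This proves the first assertion of (iii), and the second follows from Gray's stability theorem. ∎

For sufficiently negative bundles, the homotopy type of the link also determines the analytic type of the singularity, up to a flat twist.

**Corollary 7.2.** *Let $B$ be a projective manifold of dimension at least two with a Kähler metric of strongly negative curvature in the class of an ample bundle $\mathcal L$. There is an integer $k_0$ with the following property. If $k\ge k_0$ and the link of a normal isolated singularity is homotopy equivalent to the circle bundle of $\mathcal L^{-k}$, then the singularity or its conjugate is the cone over $(B,\mathcal L')$ for some $\mathcal L'$ with $c_1(\mathcal L')=c_1(\mathcal L^k)$. If $b_1(B)=0$, the singularity is unique up to conjugation.*

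*Proof.* By Theorem 7.1, the singularity or its conjugate is the contraction of a divisor $B$ with conormal bundle $\mathcal L'$ topologically isomorphic to $\mathcal L^k$. This bundle has a metric with Chern form $k\omega$. For $k$ large, Nakano's vanishing theorem gives
$$H^1(B,\mathcal L'^j)=H^1(B,TB\otimes\mathcal L'^j)=0\qquad(j\ge1).$$
By Grauert's theorem [Gr, §4], these conditions imply that a neighbourhood of $B$ is biholomorphic to a neighbourhood of the zero section in its normal bundle. If $b_1(B)=0$, then $\mathcal L'\cong\mathcal L^k$. ∎

For a Sasakian domain, no deformation is needed and the hypotheses can be weakened.

**Theorem 7.3.** *Let $M$ and $N$ be compact Sasakian manifolds of dimension $2n+1\ge5$, and suppose that the horizontal curvature of $N$ is strongly or adequately negative. Let $h:M\to N$ be a continuous map of nonzero degree. Then the Reeb flow of $M$ is periodic. Moreover, $h$ is homotopic to a foliated $(H,\widetilde H)$-holomorphic or antiholomorphic map $f$ with finite fibres, such that $df(\xi)=\lambda\widetilde\xi$ for a constant $\lambda\ne0$. If $\deg h=\pm1$, then $f$ is an $(H,\widetilde H)$-biholomorphism onto $N$ or its conjugate.*

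*Proof.* Lifting $h$ to a finite cover of $N$, we may assume that it is surjective on fundamental groups. This is automatic if $\deg h=\pm1$.

In the Lie algebra of the closure of the Reeb flow of $M$, choose a field $\xi'$ near $\xi$ which generates a circle. It is the Reeb field of the Sasakian form $\theta'=\theta/\theta(\xi')$. A generic orbit is central in $\pi_1(M)$. It is torsion in $H_1(M)$, because the Euler class is a Kähler class. By (1.1), its image in $\Gamma$ has finite order.

So the flow of $\xi'$ lifts to an effective circle action on the $\Gamma$-cover $\widehat M$. The quotient $Z=\widehat M/S^1$ is a Kähler orbifold with a proper cocompact $\Gamma$-action. Let $u:Z\to\widetilde B$ be equivariant and harmonic. By Lemma 1.3, $h$ is homotopic to a map $f$ covering $u$, with $df(\xi')=\lambda\widetilde\xi$ for a constant $\lambda$. The form $f^*\widetilde\theta-\lambda\theta'$ is basic, and therefore
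$$\deg(h)\int_N\widetilde\theta\wedge(d\widetilde\theta)^n=\lambda\int_M\theta'\wedge(f^*d\widetilde\theta)^n .$$
Hence $\lambda\ne0$, and $u$ has rank $2n$ somewhere. By Lemma 1.2 we may assume, after conjugating $N$, that $u$ is holomorphic.

The form $u^*\omega$ is cohomologous to a nonzero multiple of the Kähler form of $Z$. So $u$ contracts no compact subvariety of positive dimension. Since $u$ is proper, it is finite, and $f$ has finite fibres.

The field $\xi$ induces a flow $g_t$ of holomorphic isometries of $Z$ commuting with $\Gamma$. This flow fixes every point where $\theta'(\xi)$ is maximal. By Lemma 1.2(iii), $u\circ g_t=u$. Since $u$ is finite, $g_t$ is the identity. So $\xi$ is a constant multiple of $\xi'$, which proves the first assertions.

Let $a$ be the degree of the lift of $f$ on circle orbits. Counting the preimages of a general point gives $|\deg h|=|a|\deg u$. Suppose that this number is one. Then the circle acts freely on $\widehat M$, because it does so on $\widehat N$. Thus $Z$ is a manifold, and the finite map $u$ of degree one is biholomorphic. Hence $f$ is an $(H,\widetilde H)$-biholomorphism. ∎

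**Remark 7.1.** Theorem 7.3 contains [Do1, Corollary 8.13]. It also shows that the hypothesis on basic cohomology in [Do1, Theorem 8.12] is unnecessary. The map considered there satisfies $df(\xi)=\lambda\widetilde\xi$ with $\lambda$ constant, by [Do1, Lemma 8.11], and it covers a harmonic map $Z\to\widetilde B$. So the proof above applies to that map itself.

**Remark 7.2.** Strong negativity was used in Lemma 3.1 and Proposition 5.3. We have not proved Theorem 7.1 for adequately negative curvature, nor either theorem for merely negative sectional curvature.

## Appendix. CR structures which are not links

The hypothesis on $M$ in Theorem 7.1 cannot be dropped, even if $M$ is diffeomorphic to $N$. We use an invariant of the kind introduced by Morita [Mo].

**Theorem A1.** *Let $B$ be a compact smooth quotient of the ball in $\mathbb C^3$, and let $N^7$ be the unit circle bundle of $K_B^{-1}$. Then $N$ carries infinitely many strictly pseudoconvex CR structures whose contact structures are pairwise non-isomorphic.*

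*Proof.* Consider a closed contact $7$-manifold whose rational Chern classes vanish, and which bounds a compatible almost complex manifold $W$. The classes $c_1,c_2,c_3$ of $W$ lift to relative rational classes, and their products do not depend on the lifts. Put
$$d=45\,\mathrm{sign}(W)-14\chi(W)+\big(14c_1c_3-3c_2^2-4c_1^2c_2+c_1^4\big)[W,\partial W].$$

For two fillings $W$ and $W'$, the closed manifold $W\cup-W'$ is stably almost complex, with $c_4=\chi(W)-\chi(W')$. The signature theorem reads
$$45\,\mathrm{sign}=14c_4-14c_1c_3+3c_2^2+4c_1^2c_2-c_1^4 .$$
So $d$ is independent of the filling. It is also unchanged by conjugation. Hence it is an invariant of the contact distribution.

The Chern classes of $B$ are multiples of powers of $c_1(K_B)$, so they vanish rationally on $N$. Let $W_0$ be the disc bundle bounded by $N$. Let $F$ be the Milnor fibre of $z_1^2+z_2^2+z_3^2+z_4^3+z_5^5$. It has trivial Chern classes, $\chi(F)=9$ and signature $8$, and its boundary $\Sigma$ is a homotopy sphere [Br].

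By Eliashberg's handle attachment [El], the boundary connected sum of $W_0$ with $k$ copies of $F$ can be realized as a complex manifold with strictly pseudoconvex boundary $N\#k\Sigma$. For this boundary,
$$d=d(N)+k(45\cdot8-14\cdot8)=d(N)+248k .$$
The group of homotopy $7$-spheres has order $28$, so $N\#k\Sigma$ is diffeomorphic to $N$ whenever $28$ divides $k$. ∎

By Theorem 7.1, none of the structures with $k>0$ is the link of a normal isolated singularity.
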